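# With finite signal speed, multidimensional Cucker–Smale flocking is unconditional for exactly one exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cucker–Smale model with kernel $K(1+r^2)^{-\beta}$ flocks unconditionally if and only if $\beta\le 1/2$. We determine what happens when information travels at a finite speed $c$. In one dimension the threshold is unchanged. In dimension two and higher, unconditional flocking holds if and only if $\beta=1/2$. For every $\beta<1/2$, including the constant kernel, we construct four agents, arbitrarily slow compared with $c$, that never align and drift apart like $t^{1/(2-2\beta)}$.

## 1. Introduction

Haskovec [5] introduced the following model for $N$ agents in $\mathbb R^d$:
$$\dot x_j=v_j,\qquad \dot v_j=\frac1{N-1}\sum_{k\ne j}\psi(c\tau_{jk})\big(v_k(t-\tau_{jk})-v_j(t)\big),\qquad c\tau_{jk}=|x_k(t-\tau_{jk})-x_j(t)|.\tag{1}$$
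The kernel $\psi$ is positive, Lipschitz and nonincreasing. The standard choice is $\psi_\beta(r)=K(1+r^2)^{-\beta}$ with $K>0$ and $\beta\ge0$. The data are $C^1$ paths on $(-\infty,0]$ with speeds at most some $\bar v<c$. Solutions are global and keep this speed bound [5, Theorem 1].

Let $d_x$ and $d_v$ be the diameters of the positions and velocities. A solution *flocks* if $\sup_{t\ge 0}d_x<\infty$ and $d_v\to0$. Flocking is *unconditional* if every solution flocks, for every $N$.

**Known results.**

- Without delay, flocking for $\psi_\beta$ is unconditional exactly when $\beta\le1/2$ (Cucker–Smale [1], Ha–Liu [2]).
- The same threshold holds for every constant delay, however large (Rodriguez Cartabia [3]). Continelli [4] treats bounded variable delays.
- For (1) with $\beta<1/2$ and constant initial velocities, flocking holds when $c$ exceeds a threshold that depends on the data [5].
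- In the first-order analogue of (1), agents slower than $c$ always reach consensus [6].
- The strongest result for (1) is due to Haskovec and Rodriguez Cartabia [7]. If $\int^\infty\psi=\infty$, flocking holds for $N=2$ when all initial velocities lie on one affine line, and for $d=1$ when one fixed agent is eventually leftmost. They leave the general problem open, both for $d=1$ and for $d\ge2$.

We settle this problem for the standard kernels.

**Theorem 1.** *Let $\psi=\psi_\beta$ and $0<c<\infty$. For $d=1$, flocking is unconditional if and only if $\beta\le1/2$. For $d\ge2$, it is unconditional if and only if $\beta=1/2$.*

So in the plane, strengthening the interaction can destroy flocking. Theorem 1 rests on three results.

**Theorem 2.** *Let $d\ge2$, let $\psi=\psi_\beta$ with $0\le\beta<1/2$, and let $N$ be a multiple of $4$. For every sufficiently small $A>0$, (1) has a smooth solution with*
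$$\tfrac12Ac\le|v_j(t)|\le2Ac,\qquad v_3(t)=-v_1(t)\qquad(t\in\mathbb R),$$
*and $d_x(t)\asymp t^{1/(2-2\beta)}$ as $t\to\infty$.*

**Theorem 3.** *If $\int^\infty\psi=\infty$ and $\sup_r r\psi(r)<\infty$, then every solution flocks and $d_v$ decays exponentially. The bound on $d_x$ and the decay rate depend only on $\psi,c,\bar v,d_x(0)$, and not on $N$ or $d$.*

**Theorem 4.** *If $d=1$ and $\int^\infty\psi=\infty$, then every solution flocks and $d_v$ decays exponentially.*

The solutions in Theorem 2 are found by shooting, and we do not claim that they are generic. We also do not decide the case $d\ge2$, $\beta<1/2$ for other fixed values of $N$, such as $2$ or $3$.

The proof of Theorem 4 builds on the Doppler functional of [7], and the last step for Theorem 3 follows Ha and Liu [2]. Theorem 2 uses three classical tools: Bernstein's gradient method, Doeblin's argument and Ważewski's retract principle.

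## 2. Preliminaries

Rescale time so that $c=1$. This multiplies $\psi$ by a constant. Put $r_{jk}=t-\tau_{jk}$, $r_{jj}=t$ and $a_{jk}=\psi(\tau_{jk})/(N-1)$. In an equation for agent $j$, write $\tilde u_k=u_k(r_{jk}(t))$ and
$$\mathsf Du_j=\dot u_j-\sum_{k\ne j}a_{jk}(\tilde u_k-u_j).$$
The velocity equation is then $\mathsf Dv=0$.

Order events causally: $(t,x)\preceq(t',x')$ if $|x'-x|\le t'-t$. With $z_j(t)=(t,x_j(t))$ we have
$$z_k(\sigma)\preceq z_j(t)\iff\sigma\le r_{jk}(t).\tag{2}$$
By the triangle inequality, $r_{jk}$ is increasing and $\frac{1+\bar v}{1-\bar v}$-Lipschitz, and $(1-\bar v)\tau_{jk}\le|x_j-x_k|\le(1+\bar v)\tau_{jk}$.

Let $y_{jk}=\tilde x_k-x_j$. Where $\tau_{jk}=|y_{jk}|>0$, put $\nu_{jk}=y_{jk}/\tau_{jk}$. Differentiation gives
$$\dot\tau_{jk}=\frac{\nu_{jk}\cdot(\tilde v_k-v_j)}{1+\nu_{jk}\cdot\tilde v_k},\qquad \dot y_{jk}=\tilde v_k-v_j-\dot\tau_{jk}\tilde v_k.\tag{3}$$

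**Maximum principle.** Let $a'_{jk}\ge0$ and $b\ge0$ be bounded. Suppose that $\dot u_j\le\sum_ka'_{jk}(\tilde u_k-u_j)-bu_j$ on $[t_0,t_1]$, in integrated form, so that downward jumps are allowed. If $u\le0$ on $[\min r_{jk}(t_0),t_0]$, then $u\le0$ on $[t_0,t_1]$. Indeed, variation of constants bounds the running supremum of $\max_j u_j^+$ by a constant times its own integral, and Gronwall's lemma applies.

**Proof of Theorem 1 from Theorems 2–4.** Only $\beta>1/2$ remains. Take $N=2$ on a line, with $x_1=-x_2=L+\bar vt$ for $t\le0$. While $v_1\ge\bar v/2$ we have $\tau_{12}\ge L+\bar vt/2$, and hence $|v_1-\bar v|\le4\int_L^\infty\psi$. For large $L$ this is less than $\bar v/2$, so the solution does not flock. ∎

Notation introduced in Sections 3 and 4 is local to those sections.

## 3. Proof of Theorem 3

Let $B=\sup r\psi(r)$, $\gamma=\frac{1+\bar v}{1-\bar v}$ and $M=2B\gamma/(1-\bar v)$. The first lemma shows that older signals can erase only a bounded fraction of a signal that has reached everyone.

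**Lemma 5.** *Let $p$ be an event, and let $t_j$ be the time at which agent $j$ enters the cone $\{z\succeq p\}$. There are functions $g_j=g_j^p$ that vanish for $t<t_j$, lie in $[e^{-2M},1]$ for $t\ge t_j$, and, apart from the jump at $t_j$, satisfy*
$$\dot g_j\le\sum_ka'_{jk}(\tilde g_k-g_j)\qquad\text{whenever }0\le a'_{jk}\le a_{jk}.$$

*Proof.* Let $\phi_k(t,x)$ be $(t-t_k)/|x-x_k(t_k)|$ truncated to $[-1,1]$, with value $1$ at $z_k(t_k)$. Its superlevel sets are upward closed for $\preceq$, so $\phi_k$ is nondecreasing for $\preceq$. For $t\ge t_j$ define
$$g_j(t)=\exp\Big(-\frac MN\sum_k\big(1+\phi_k(z_j(t))\big)\Big).$$
The inequality is trivial for $t<t_j$, so let $t>t_j$. If $r_{jk}(t)\ge t_k$, then $\tilde g_k\ge g_j$ by monotonicity.

Call $k$ *old* if $r_{jk}(t)<t_k$. For such $k$, (2) gives $z_k(t_k)\not\preceq z_j(t)$. Also $z_j(t)\not\preceq z_k(t_k)$, because $z_j(t)$ is interior to the cone of $p$ and $z_k(t_k)$ lies on its boundary. Hence $\varrho:=|x_j(t)-x_k(t_k)|>|t-t_k|$, and
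$$\frac d{dt}\phi_k(z_j(t))\ge\frac{1-\bar v}{\varrho}.$$
Moreover $\varrho\le\tau_{jk}+\bar v(t_k-t+\tau_{jk})\le(1+\bar v)\tau_{jk}+\bar v\varrho$. Thus $\varrho\le\gamma\tau_{jk}$ and $a_{jk}\le2B\gamma/(N\varrho)$. By the choice of $M$, we get $\dot g_j\le-\sum_{k\text{ old}}a_{jk}g_j$, which implies the claim. ∎

Let $V(t)$ be the diameter of $\{v_k(\sigma):\sigma\ge t,\ 1\le k\le N\}$. We claim that there are $C,\kappa>0$, depending only on $B$ and $\bar v$, such that for $t^0\ge0$ and $D>0$,
$$d_x(t^0)\le D\quad\Longrightarrow\quad V(t^0+CD)\le\big(1-\kappa D\psi(CD)\big)V(t^0).\tag{4}$$

Put $t^{m+1}=t^m+(D+2(t^m-t^0))/(1-\bar v)$, and define $C$ by $t^4=t^0+CD$. By (2), $t\ge t^{m+1}$ implies $r_{jk}(t)\ge t^m$. So $a_{jk}\ge b:=\psi(CD)/N$ on $[t^1,t^4]$.

Let $u$ solve $\mathsf Du=0$, with $u\ge0$ on $[t^0,\infty)$. Write its equation as
$$\dot u_j=\sum_{k\neq j}(a_{jk}-b)(\tilde u_k-u_j)-Nbu_j+b\sum_{k=1}^N\tilde u_k,$$
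and regard the last sum as a given source. Define
$$\underline u_j(t)=\frac b\gamma\,e^{-Nb(t-t^1)}\sum_k\int_{t^1}^{t^2}u_k(\sigma)\,g_j^{z_k(\sigma)}(t)\,d\sigma .$$
It vanishes for $t\le t^1$. By (2), the jumps of the functions $g_j$ contribute at most $(b/\gamma)\sum_k\tilde u_k\dot r_{jk}\le b\sum_k\tilde u_k$ to its derivative. By Lemma 5 it is therefore a subsolution, so $u\ge\underline u$ on $[t^1,t^4]$. Since $NbCD\le B$, on $[t^3,t^4]$ we obtain
$$u_j\ge\gamma^{-1}e^{-B-2M}\psi(CD)\,\frac1N\sum_k\int_{t^1}^{t^2}u_k .$$
The maximum principle extends this bound to all later times.

For a unit vector $e$, let $m_-$ and $m_+$ be the infimum and supremum of $e\cdot v_k(\sigma)$ over all $k$ and $\sigma\ge t^0$. Apply the bound to $m_+-e\cdot v$ and to $e\cdot v-m_-$, and add. Since $t^2-t^1\ge D$, this proves (4).

Finally, set $T_0=0$, $D_n=1+d_x(0)+\int_0^{T_n}V$ and $T_{n+1}=T_n+CD_n$. Then $d_x(T_n)\le D_n$ and $D_{n+1}-D_n\le CD_nV(T_n)$. By (4),
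$$V(T_n)-V(T_{n+1})\ge\frac\kappa C\int_{D_n}^{D_{n+1}}\psi(Cr)\,dr .$$
The left sides sum to at most $2\bar v$, so $D_n$ is bounded. This bounds $d_x$, and (4) then gives exponential decay. ∎

## 4. Proof of Theorem 4

Let $\Psi(r)=\int_0^r\psi$, and define for every agent
$$F_j=\frac1{N-1}\sum_l\Psi(y_{jl}^+),\qquad J_j=F_j-\log(1+v_j).$$
For the leftmost agent this is the functional of [7]. We show that the whole family satisfies a maximum principle.

The functions $u_l(t)=t-x_l(t)$ are increasing, and $2y_{jl}^+=u_j-u_l(r_{jl})$. Suppose $y_{jk}(t)\le0$, so that $u_k(r_{jk})=u_j(t)$. By (2) and transitivity, $r_{kl}(r_{jk})\le r_{jl}$. Hence $y_{kl}^+(r_{jk})\ge y_{jl}^+(t)$ for every $l$, and so $\tilde F_k\ge F_j$.

By (3), for almost every $t>0$,
$$\dot J_j=-\sum_{k:\,y_{jk}>0}a_{jk}\frac{(\tilde v_k-v_j)^2}{(1+v_j)(1+\tilde v_k)}-\sum_{k:\,y_{jk}\le0}a_{jk}\frac{\tilde v_k-v_j}{1+v_j}\le\sum_{k:\,y_{jk}\le0}a_{jk}(\tilde J_k-J_j).$$
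Here we used $\log(1+x)\le x$ and $\tilde F_k\ge F_j$. So $J$ is bounded above for $t\ge0$.

Since $\Psi(\infty)=\infty$, all $y_{jk}^+$ are bounded. Hence so are $d_x$ and all delays, say by $\bar\tau>0$. The solution is unchanged if we replace $\psi(r)$ by $\bar\tau\psi(\bar\tau)/r$ for $r>\bar\tau$, and then Theorem 3 applies. ∎

## 5. A resonant parallelogram

From now on $\alpha=2\beta\in[0,1)$.

The idea behind Theorem 2 is as follows. At distance $R$, the reaction time $h\asymp R^\alpha$ is much shorter than the travel time $R$, so each agent almost repeats what it hears. If all distances are multiples of its half-period, a rotating velocity echoes through the group and loses only a fraction $O((h/R)^2)$ of its amplitude per turn. The Doppler factor in (3) moves each agent by about $A^2h$ per turn. For a suitable configuration without mirror symmetry, this motion is an expanding similarity, so it preserves the resonance. Then $R/h$ grows linearly with the number of turns, and the losses are summable.

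### 5.1. The averaged drift

Identify $\mathbb R^2$ with $\mathbb C$, and write $\cdot$ for the real inner product. Indices are taken modulo $4$. A family is *even* if adding $2$ to all indices preserves it, and *odd* if this changes its sign. We identify an odd family $(\xi_j)$ with $(\xi_1,\xi_2)\in\mathbb C^2$.

Let $P$ be odd with $\mathfrak a:=P_1\cdot iP_2>0$. The points $P_j$ are the vertices of a parallelogram. For $j\ne k$ put
$$\ell_{jk}=|P_k-P_j|,\quad n_{jk}=\frac{P_k-P_j}{\ell_{jk}},\quad p_{jk}=\ell_{jk}^{-\alpha},\quad \Lambda_j=\sum_kp_{jk}\ell_{jk},\quad\Lambda=\sum_j\Lambda_j .$$
On quantities indexed by pairs, the subscripts $1,2$ denote the diagonals $13,24$, and $-,+$ denote the sides $12,14$.

For an even real family $g_{jk}$, there is a unique family $e=e[g]$ of the form
$$e_{jk}=\mu\ell_{jk}+\phi_j-\phi_k-g_{jk},\quad(\phi_j)\text{ even},\qquad\text{with }\sum_kp_{jk}e_{jk}=1\text{ for all }j.\tag{5}$$
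Indeed, these are two linear equations for $\mu$ and $\phi:=\phi_1-\phi_2$. With $\gamma_j=\sum_kp_{jk}g_{jk}$, they give
$$\phi=\frac{\Lambda_2(1+\gamma_1)-\Lambda_1(1+\gamma_2)}{(p_++p_-)(\Lambda_1+\Lambda_2)}.\tag{6}$$

For an odd displacement $\xi$, let $g_{jk}(\xi)=n_{jk}\cdot(\xi_k-\xi_j)$ and $e=e[g(\xi)]$. Let $q$ be the unique odd solution of
$$\sum_kp_{jk}(q_j-q_k-e_{jk}n_{jk})=0,\tag{7}$$
and put $\mathcal V(\xi)=-iq$. Adding an element of $\mathbb CP$ to $\xi$ does not change $e$. So $\mathcal V$ induces an affine vector field $G$ on the plane $\mathbb C^2/\mathbb CP$, which we identify with $\{\xi:\xi_1=0\}$. Write $G'$ for its linear part.

**Lemma 6.** *The parallelogram can be chosen so that the following hold.*

*(a) The $\ell_{jk}$ are integers with greatest common divisor $1$. Both diagonals are odd, and $\ell_+,\ell_-$ have opposite parity.*

*(b) Both eigenvalues of $G'$ have positive real part.*

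*(c) At the zero $\xi^*$ of $G$, we have $\mathcal V(\xi^*)=(\lambda+i\Omega)P$ with $\lambda>0$ and $\Omega$ real.*

*(d) With $e,q$ taken at $\xi^*$, let*
$$\mathcal S(\vartheta)=\frac1\Lambda\sum_{j\neq k}p_{jk}\big((q_j-q_k-2e_{jk}n_{jk})\cdot \mathrm e^{i\vartheta}\big)\big(n_{jk}\cdot i\mathrm e^{i\vartheta}\big).$$
*Then $\lambda H-\Omega H'=2\mathcal S$ has a smooth $\pi$-periodic solution with $|H-1|\le1/4$.*

*Proof.* Properties (b)–(d) are invariant under scaling $P$. We show that they hold whenever $P$ is close enough to a square, $\ell_1<\ell_2$ and $\ell_+<\ell_-$.

Put $b_{jk}=p_{jk}/\ell_{jk}$, $\bar p=p_++p_-$ and $p'=p_+-p_-$, and define $\bar b,b'$ likewise. Then $p'\ge0$, $b'>0$ and $b_1>b_2$. Because $\alpha<1$, also $\Lambda_1<\Lambda_2$. With $L_j=2p_j+\bar p$, define on $\mathbb C^2$
$$\mathsf L=\begin{pmatrix}L_1&p'\\p'&L_2\end{pmatrix},\qquad\mathsf B=\begin{pmatrix}\bar b&b'\\-b'&-\bar b\end{pmatrix},\qquad(\mathsf K\xi)_j=-\sum_kp_{jk}g_{jk}(\xi)n_{jk}.$$
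The real-linear map $\mathsf K$ is symmetric, with $\mathsf KP=\mathsf LP$ and $\mathsf K(iP)=0$. Equation (7) reads $\mathsf Lq=-\mu\mathsf LP-\phi\mathsf BP+\mathsf K\xi$. Hence
$$\mathcal V(\xi)=i\mu P+\phi(\xi)\zeta+\mathsf J\xi,\qquad\zeta=i\mathsf L^{-1}\mathsf BP,\quad\mathsf J=-i\mathsf L^{-1}\mathsf K.\tag{8}$$

*The trace.* The map $\mathsf J$ is a product of an antisymmetric and a symmetric map, so it is traceless. It preserves $\mathbb CP$ and is traceless there too. Thus $\operatorname{tr}G'=\phi(\zeta)-\phi(0)$.

The matrix $\mathsf M=\mathsf L^{-1}\mathsf B$ is
$$\mathsf M=\frac1{\det\mathsf L}\begin{pmatrix}L_2\bar b+p'b'&L_2b'+p'\bar b\\-L_1b'-p'\bar b&-L_1\bar b-p'b'\end{pmatrix}.$$
For $g=g(\zeta)$ we have
$$\ell_1g_1=4\mathfrak a\mathsf M_{12},\qquad \ell_2g_2=-4\mathfrak a\mathsf M_{21},\qquad \ell_\pm g_\pm=\mathfrak a(\mathsf M_{12}-\mathsf M_{21})\pm\mathfrak a(\mathsf M_{22}-\mathsf M_{11}).$$
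Therefore
$$\gamma_1=\frac{4\mathfrak a}{\det\mathsf L}\big[b_1(L_2b'+p'\bar b)+2p'b_+b_-\big],\qquad\gamma_2=\frac{4\mathfrak a}{\det\mathsf L}\big[b_2(L_1b'+p'\bar b)+2p'b_+b_-\big].$$
Since $b_1L_2-b_2L_1=2p_1p_2(\ell_1^{-1}-\ell_2^{-1})+\bar p(b_1-b_2)>0$, we have $\gamma_1>\gamma_2>0$. By (6), $\operatorname{tr}G'>0$.

*The determinant.* At the square $P=(1,-i)$, represent the quotient by $\xi=(z,iz)$ with $z=x+iy$. Then $g_1=-g_2=2x$ and $g_-=-g_+=\sqrt2\,y$. In the coordinate $z$,
$$\mathsf L=2(p_1+p_+),\qquad\mathsf Kz=2(p_1x+ip_+y),\qquad\phi=\frac{p_1x}{p_+},\qquad\zeta=\frac{ip_+}{\sqrt2(p_1+p_+)}.$$
So
$$\mathsf Jz=\frac{p_+y-ip_1x}{p_1+p_+},\qquad G(z)=\frac{p_+y-i(1-2^{-1/2})p_1x}{p_1+p_+}.$$
Both maps have positive determinant on the quotient, and this persists near the square. Together with the trace, this proves (b).

*Expansion.* On the quotient, $G(\xi)=\mathsf J\xi+\phi(\xi)\zeta$. The rank-one determinant formula gives $\phi(\xi^*)=\phi(0)\det\mathsf J/\det G'$, which is positive by (6). Pairing (8) with $\mathsf LP$ yields
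$$\lambda\,\langle P,\mathsf LP\rangle=\phi(\xi^*)\langle P,i\mathsf BP\rangle=2\mathfrak ab'\phi(\xi^*)>0 .$$
This proves (c).

*The profile.* At $\xi^*$ we have $q_j-q_k=(\Omega-i\lambda)\ell_{jk}n_{jk}$. Hence $\mathcal S=\lambda/2+\operatorname{Re}(\mathfrak m \mathrm e^{2i\vartheta})$ for some $\mathfrak m\in\mathbb C$, and we take
$$H=1+\operatorname{Re}\frac{2\mathfrak m\mathrm e^{2i\vartheta}}{\lambda-2i\Omega}.$$
At the square, $\xi^*=0$, $\Omega=1/\Lambda_1>0$ and $e_{jk}=\Omega\ell_{jk}$. A quarter turn permutes the edges and changes the sign of each term of $\mathcal S$, so $\mathfrak m=0$ there. Continuity gives (d).

*Integrality.* The arguments of Gaussian integers of odd norm are dense. Choose two such integers with $\arg z_2<\arg z_1<\pi/8$, both arguments close to $\pi/8$. Put
$$\ell_-+i\ell_+=z_1z_2,\qquad u+iw=z_1\overline{z_2},\qquad\ell_1=u-w,\qquad\ell_2=u+w.$$
Then $\ell_1^2+\ell_2^2=2(\ell_+^2+\ell_-^2)$. So these are the lengths of a nearly square parallelogram, and they have the required inequalities and parities. Divide by their greatest common divisor, which is odd. ∎

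Fix this $P$. By (a), there is an odd family of signs $\sigma_j$ with $\sigma_j\sigma_k=(-1)^{\ell_{jk}}$.

### 5.2. A renewal estimate

Identify the index $k$ with $k+2$. From a pair $(k,m)$ there are three *steps*, leading to $(l,m+\ell_{kl})$ for $l=k+1,k+2,k+3$. A *site* is a pair reachable from a fixed origin $(j,0)$. For a function $F$ on sites, $\nabla F$ denotes its increment along a step.

There are closed walks from index $1$ of lengths $\ell_1$, $2\ell_\pm$ and $2\ell_++\ell_2$. These have no common factor. So there is $m_0$ such that $(l,m')$ is reachable from $(k,m)$ whenever $m'\ge m+m_0$.

**Lemma 7.** *Suppose that at each site with $m\le L$ we have $|\nabla F|\le M$, and that some average of the three increments, with weights at least $p_0>0$, has modulus at most $\eta$. Then at the origin*
$$|\nabla F|\le C(\eta+M\mathrm e^{-L/C}),$$
*where $C$ depends only on $P$ and $p_0$.*

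*Proof.* Let $\ell^*=\max\ell_{jk}$ and $m_1=m_0+\ell^*$. Let $o_n$ be the oscillation of $F$ on the block of sites with $nm_1\le m\le nm_1+\ell^*$. From any site of this block, run the random walk with the given weights until $m\ge(n+1)m_1$. It stops in the next block after at most $m_1$ steps. With probability at least $p_0^{m_1}$, it stops at $(1,(n+1)m_1)$. For $(n+1)m_1\le L$ this gives
$$o_n\le2m_1M,\qquad o_n\le(1-p_0^{m_1})o_{n+1}+2m_1\eta.$$
Iterating bounds $o_0$, and block $0$ contains the origin and its successors. ∎

## 6. Proof of Theorem 2

It suffices to treat $d=2$ and $N=4$ for arbitrary $K$. Replacing every agent by $N/4$ coincident copies only changes the constant $K$.

Put $h(R)=3/\psi(R)$ and $\varepsilon(R)=h(R)/R\asymp R^{\alpha-1}$. Let $\delta=A^{1/4}$ and $L=1/\delta$. We first choose $A$ small and then $R_0$ large. The conventions for errors are:

- $C$ and $O(\cdot)$ are independent of $A$ and $R_0$.
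- $O_A(\cdot)$ may depend on $A$.
- $o(1)$ tends to zero as $R_0\to\infty$ with $A$ fixed, uniformly in time and in the parameter $\xi^{\rm in}$ below. It can be absorbed into any power of $A$.

By Lemma 6(b), we may fix a Euclidean norm $\|\cdot\|$ on $\{\xi_1=0\}$ whose inner product satisfies $(G'\xi,\xi)\ge\|\xi\|^2/C$.

### 6.1. Set-up

For $\|\xi^{\rm in}-\xi^*\|\le2\delta$, consider the circular motions
$$x_j^0(t)=R_0P_j+h(R_0)\xi_j^{\rm in}+\sigma_j\frac{AR_0}{i\pi}\mathrm e^{i\pi t/R_0}.$$
To join them smoothly to a solution of (1), we use the forced system
$$\dot x_j=v_j,\qquad \mathsf Dv_j=if_j(t)v_j.\tag{9}$$
Let $f^0$ be the forcing for which $x^0$ solves (9). Put $f=\chi(t/R_0)f^0$, where $\chi$ is smooth, equals $1$ on $(-\infty,1/2]$, and vanishes on $[1,\infty)$. Let $x$ solve (9) with $x=x^0$ for $t\le0$. **For $t\ge R_0$ it solves (1).**

By the method of steps, $x$ exists, is smooth and odd, and depends continuously on $\xi^{\rm in}$, as long as the delays stay away from $0$ and the speeds stay away from $1$.

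Write
$$v_j=\sigma_jA\mathrm e^{iZ_j},\qquad Z_j=\theta_j+i\rho_j,\qquad W_j=\dot Z_j,\qquad\omega_j=\dot\theta_j,\qquad E_{jk}=\tilde Z_k+\pi\ell_{jk}-Z_j,$$
with $Z_j=\pi t/R_0$ for $t\le0$. These new families are even. We call $\theta_j$ the *phase*. We have $\tilde v_k=v_j\mathrm e^{iE_{jk}}$, so (9) becomes
$$W_j=-i\sum_ka_{jk}(\mathrm e^{iE_{jk}}-1)+f_j.\tag{10}$$

For $x^0$, the circular terms cancel in $x_k^0(t-R_0\ell_{jk})-x_j^0(t)$. Hence its delays are $R_0\ell_{jk}+O(h)$, and $E_{jk}=\pi(\ell_{jk}-\tau_{jk}/R_0)=O(\varepsilon)$. By (3), $\dot\tau_{jk}=O(\varepsilon)$ and $\ddot\tau_{jk}=O(1/R_0)$. So (10) gives
$$f=O(R_0^{-1}),\qquad\dot f=O(R_0^{-2}),\qquad\ddot f=O\big(h(R_0)^{-1}R_0^{-2}\big).\tag{11}$$

Define the size $R(t)>0$, the angle $\varphi(t)$ and the shape $\xi(t)$, with $\xi_1=0$, by
$$X_j:=-\tfrac12y_{j,j+2}=\mathrm e^{i\varphi}\big(RP_j+h(R)\xi_j\big).$$
From now on, $h$ and $\varepsilon$ are evaluated at $R(t)$.

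**Proposition 8.** *As long as $\|\xi-\xi^*\|\le4\delta$, the solution exists and satisfies*

- (B1) $R\ge R_0/2$;
- (B2) $|\rho_j|\le A^2$ *and* $|\dot\rho_j|\le A^2\omega_j$;
- (B3) $|E_{jk}|\le\kappa\varepsilon$, *where* $\kappa=A^{-1/2}$;
- (B4) $\left|\dfrac\pi{R\omega_j}-H(\theta_j-\varphi)\right|\le\dfrac12$.

For $t\le0$ we have $R=R_0+O(Ah)$ and $\xi=\xi^{\rm in}+O(A)$, and (B1)–(B4) hold strictly. We assume that they hold up to some time, and show in Steps 1–6 that they remain strict. By (B2) and (B4), $|W_j|\asymp\omega_j\asymp1/R$.

### Step 1. Geometry

By (B3) and (3),
$$|\dot y_{jk}|+|\dot\tau_{jk}|+|\dot R|+R|\dot\varphi|+h|\dot\xi|=O(A\kappa\varepsilon).\tag{12}$$
Thus $R,h,\varepsilon$ change by factors $1+o(1)$ over times $O_A(R\varepsilon^{-1/2})$.

By (B3), $\theta_k\ge\tilde\theta_k\ge\theta_j-C$. Exchanging $j$ and $k$ gives $|\theta_j-\theta_k|\le C$. So $\theta_k-\tilde\theta_k\le C$, and therefore $\tau_{jk}=O(R)$.

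A *chain* starts from an agent at time $t$ and passes a bounded number of times to a retarded event on another agent. Its *lag* is the sum of the $\ell$'s along its links. Along a chain the phase decreases by $\pi$ times the lag, up to $O(\kappa\varepsilon)$. So two chains with the same start, lag and final agent end within time $O(\kappa h)$ of each other, and within distance $O(A\kappa h)$. By (12), the vectors $y$ along a chain may be evaluated at time $t$, with error $O(A\kappa h)$.

For $k=j\pm1$, compare the following two chains:

- the link $j\to k$, followed by $\ell_{j,j+2}$ diagonal links;
- $\ell_{k,k+2}$ diagonal links from $j$, followed by $j+2\to k+2$.

Both have lag $\ell_{jk}+\ell_1\ell_2$. Both end on agent $k+2$, because the diagonals are odd. Their displacements are $y_{jk}-2X_k$ and $-2X_j-y_{jk}$, up to $O(A\kappa h)$. Hence $y_{jk}=X_k-X_j+O(A\kappa h)$ for all pairs, and
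$$\tau_{jk}=R\ell_{jk}+hg_{jk}(\xi)+O(A\kappa h),\qquad\nu_{jk}=\mathrm e^{i\varphi}n_{jk}+o(1),\qquad ha_{jk}=p_{jk}+o(1).\tag{13}$$
In particular $\tau_{jk}\asymp R$, so the solution can be continued.

Chains from agents $1$ and $2$ with equal lags, both ending on agent $1$ or $3$, have durations differing by $O(h)$. Hence $\theta_1-\theta_2=O(\kappa\varepsilon)$.

### Step 2. A gradient estimate

We have $\dot E_{jk}=(1-\dot\tau_{jk})\tilde W_k-W_j$. Differentiating (10) gives
$$\mathsf DW_j=-\sum_ka_{jk}\dot\tau_{jk}\tilde W_k+\sum_k(\mathrm e^{iE_{jk}}-1)(a_{jk}\dot E_{jk}-i\dot a_{jk})+\dot f_j.\tag{14}$$
By (3) and (12), $\ddot\tau=O(1/R)$, $\dot a=O(R^{-2})$ and $\ddot a=O(h^{-1}R^{-2})$. With (11), equation (14) gives $\mathsf DW=O_A(R^{-2})$. Hence $\dot W$ and $\ddot E$ are $O(1/(hR))$. Differentiating (14) once more gives $\mathsf D\dot W=O_A(h^{-1}R^{-2})$.

Fix $t_1$, freeze $R,h,\varepsilon$ at $t_1$, and let $t_0=t_1-R\varepsilon^{-1/2}$. On $[t_0,t_1]$, the functions $U=RW$ and $V=Rh\dot W$ are $O(1)$, and $h\mathsf DU$, $h\mathsf DV$ are $O_A(\varepsilon)$. Put $\Gamma(U)_j=\sum_kha_{jk}|\tilde U_k-U_j|^2$. Then
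$$h\mathsf D|U|^2=-\Gamma(U)+O_A(\varepsilon),\quad h\mathsf D|V|^2=-\Gamma(V)+O_A(\varepsilon),\quad|V|^2\le C\Gamma(U)+O_A(\varepsilon^2).$$

Let $\eta=2+c_0(t-t_0)/R$, with a small constant $c_0>0$. Using $|\tilde V_k|^2\le2|V_j|^2+2|\tilde V_k-V_j|^2$, we obtain
$$h\mathsf D(\eta|V|^2+|U|^2)\le-\eta\Gamma(V)-\Gamma(U)+Cc_0\big(|V|^2+\Gamma(V)\big)+O_A(\eta\varepsilon)\le O_A(\varepsilon^{1/2}).$$
Since $h\mathsf D(t/R)\ge1/C$, the maximum principle gives $\eta|V|^2=O_A(1)$ at $t_1$. Therefore
$$h|\dot W_j|=O_A(\varepsilon^{1/4}/R).\tag{15}$$

### Step 3. The phase as variable, and (B3)

Let $T_j$ be the inverse function of $\theta_j$. We regard every quantity attached to $j$, or to a pair $jk$, as a function of $\theta=\theta_j$. A prime now denotes $d/d\theta$. Define the *slip*
$$s_{jk}(\theta)=T_j(\theta)-\tau_{jk}(\theta)-T_k(\theta-\pi\ell_{jk}).$$
By (B3), $s_{jk}=O(\kappa h)$.

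Given an event $(j,\theta)$, attach to the site $(k,m)$ the event on agent $k$ with phase $\theta-\pi m$. Each step goes backward in time, by (13). We apply Lemma 7 with weights proportional to the rates $a_{kl}$.

First take $F=W$, with $\varepsilon^{-1/4}$ in place of $L$. By (15), $\nabla W$ differs from $\tilde W_k-W_j$ by $O_A(\varepsilon^{1/4}/R)$. By (15) and $\mathsf DW=O_A(R^{-2})$, its weighted average obeys the same bound. Hence
$$|\tilde W_k-W_j|+|\dot E_{jk}|=O_A(\varepsilon^{1/4}/R).\tag{16}$$
Taylor's formula now gives
$$E_{jk}=s_{jk}W_j+i\nabla\rho+o(\varepsilon),\qquad\nabla\rho=\rho_k(\theta-\pi\ell_{jk})-\rho_j(\theta).\tag{17}$$
Insert this in (10), and take first the real and then the imaginary part:
$$\sum_ka_{jk}s_{jk}=1+O(R|f_j|)+o(1),\qquad\sum_ka_{jk}\nabla\rho=O(|f_j|)+o(1/R).\tag{18}$$

Next, with $R$ frozen and $L=A^{-1/4}$, apply Lemma 7 to $F=T_k(\theta-\pi m)+Rm$. By (12) and (13), $\nabla F=-s+O(h)$, since $A\kappa L\le1$. By (18), its average is $O(h)$. Hence $s=O(h+\kappa h\mathrm e^{-L/C})=O(h)$. The same argument for $F=\rho$ gives $\nabla\rho=O(\varepsilon)$.

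Thus $E=O(\varepsilon)$, and (B3) is strict. From now on, **Step 1 holds with $\kappa$ replaced by $1$.**

### Step 4. The drift over one turn

The forcing vanishes at phases larger than $C$. At phases larger than $5L$, (18) and Lemma 7 therefore give $\nabla\rho=O(A^2\varepsilon)$. Put $w_j(\theta)=\sigma_jA\mathrm e^{i\theta}$, so that $w_k(\theta-\pi\ell_{jk})=w_j(\theta)$. By (17) and (B2),
$$\tilde v_k-v_j=s_{jk}\omega_jw_j'+O(A^3\varepsilon).$$

Fix $t$ with $\theta_1(t)\ge20L$. Freeze $R,h,\varphi,\xi$ at $t$, and rotate the plane so that $\varphi=0$. Let $g,e,\mu,\phi_j,q$ correspond to $\xi$ as in Section 5.1. We drop the indices $jk$ and write $w=w_j$. On the last $12L$ units of phase, (3) becomes
$$\tau'=s\,\frac{n\cdot w'}{1+n\cdot w}+O(A^3h),\qquad y'=sw'-\tau'w+O(A^3h).\tag{19}$$
We determine $s$ in two passes. Each use of Lemma 7 consumes at most $4L$ units of phase.

*First pass.* By (12) and (13), $\tau=R\ell+h(g+O(AL))$. The even function
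$$F_j=T_j(\theta)-(R+h\mu)\theta/\pi-h\phi_j$$
satisfies $-\nabla F=s-he+O(ALh)$. By (5) and (18), the weighted average of $s-he$ is $o(h)$. Lemma 7 gives $s=h(e+O(AL))$ on the last $8L$ units of phase.

*Second pass.* Integrating (19) on that range gives
$$\tau=R\ell+h\big(\bar g+e\,n\cdot w+O(A^2L^2)\big),$$
with an even family of constants $\bar g=g+O(AL)$. Let $\bar e=e[\bar g]=e+O(AL)$, with parameters $\bar\mu,\bar\phi_j$. The even function
$$F_j=T_j(\theta)-(R+h\bar\mu)\theta/\pi-h\bar\phi_j-h\,q_j\cdot w_j(\theta)$$
satisfies
$$-\nabla F=s-h\big[\bar e+(q_j-q_k-en)\cdot w\big]+O(A^2L^2h).$$
By (5), (7) and (18), its weighted average is $O(A^2L^2h)$. So on the last $4L$ units of phase, Lemma 7 gives
$$s=h\big[\bar e+(q_j-q_k-en)\cdot w+O(A^{3/2})\big].$$

Substituting in (19), we find
$$\tau'/h=\bar e\,n\cdot w'+\big((q_j-q_k-2en)\cdot w\big)(n\cdot w')+O(A^{5/2}),\tag{20}$$
$$y'/h=\big((q_j-q_k)\cdot w\big)w'+\big(\bar ew-e(n\cdot w)w\big)'+O(A^{5/2}).$$

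A *turn* is a time interval on which $\theta_1$ increases by $2\pi$. On it, $\theta_2$ increases by $2\pi+o(1)$. Take $k=j+2$ and use $\int_0^{2\pi}(q_j\cdot w)w'\,d\theta=i\pi A^2q_j$. Over the turn ending at $t$, we find that $X$ changes by $\pi A^2h(\mathcal V(\xi)+O(\delta^2))$. Since $\xi=\xi^*+O(\delta)$, the increments over this turn are
$$\Delta\xi=\pi A^2\big(G'(\xi-\xi^*)+O(\delta^2)\big),\quad\Delta R=\pi A^2h(\lambda+O(\delta)),\quad\Delta\varphi=\pi A^2\varepsilon(\Omega+O(\delta)).\tag{21}$$

We also record what (20) says about $S_j:=\sum_ka_{jk}\tau_{jk}'$. Its term linear in $w$ changes sign under $\theta\mapsto\theta-\pi$, while its quadratic term does not. Undoing the rotation, we have
$$S_j=O(A),\qquad S_j(\theta+o(1))=S_j(\theta)+O(A^{5/2}),\tag{22}$$
$$\sum_{j=1}^4\big(S_j(\theta)+S_j(\theta-\pi)\big)=2\Lambda A^2\big(\mathcal S(\theta-\varphi)+O(\delta)\big).\tag{23}$$

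### Step 5. Summable losses: (B1) and (B2)

During the first $O(L)$ turns, $R$ changes by $O(ALh)$. Afterwards it increases by at least $A^2h/C$ per turn, because $\lambda>0$. Within a turn it varies by $O(Ah)$. So (B1) is strict.

Let $b(t)=\varepsilon^{6/5}+\varepsilon\mathbf 1_{t\le R_0}$. Summing over turns gives
$$I(t):=\int_{-CR_0}^t\frac{b}{R}\,dt'\le o(1)+CA^{-2}\int_{R_0/2}^\infty\varepsilon(R)^{1/5}\frac{dR}R=o(1).$$

By (10) and (11), $\mathsf D\rho=O(b/h)$. By (14) and (16), the ratio $u_j=\dot\rho_j/\omega_j$ satisfies
$$\dot u_j=\sum_ka_{jk}(1-\dot\tau_{jk})\frac{\tilde\omega_k}{\omega_j}(\tilde u_k-u_j)+O(b/h).$$
In both equations the rates are comparable to $1/h$. Also $I(t)-I(r_{jk}(t))\ge b(t)/C$ for $t\ge0$. So a large multiple of $I$ is a supersolution of both equations. Since $\rho=u=0$ for $t\le0$, we conclude that $|\rho_j|+|u_j|=o(1)$. Thus (B2) is strict.

### Step 6. The wave does not steepen: (B4)

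Suppose that equality holds in (B4) for agent $j$ at time $t_*$, with phase $\theta_*$ and $\omega_j=\omega_*$.

If $t_*\le A^{-3}R_0$, use $\mathsf DW=O_A(R^{-2})$ and $\mathsf Dt\ge R/(Ch)$. The maximum principle gives $R\omega_j=\pi+o(1)$, which is impossible because $|H-1|\le1/4$. So $t_*>A^{-3}R_0$, and hence $\theta_*\ge A^{-3}/C$.

For a sign $\varsigma=\pm1$, put
$$\mathcal B(\theta;R,\varphi)=\frac{\pi}{R\,(H(\theta-\varphi)-\varsigma/2)}.$$
By (B4), $\varsigma(\omega_k-\mathcal B(\theta_k;R,\varphi))\le0$ up to time $t_*$. Choose $\varsigma$ so that equality holds at $(j,t_*)$. Now freeze $R,h,\varepsilon,\varphi$ at $t_*$, and set $\Phi_k=\omega_k-\mathcal B(\theta_k;R,\varphi)$.

The function $\mathcal B$ is $\pi$-periodic in $\theta$. So Taylor's formula and the real part of (10) give $\mathsf D[\mathcal B(\theta_k)]=O(\varepsilon^2/(hR))$. By (14) and (16), on the last $O(A^{-2})$ turns,
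$$\mathsf D\Phi_k=-\omega_k^2S_k+o(R^{-2}).\tag{24}$$

Run a random walker backward in time from $(j,t_*)$. While on agent $k$, it jumps at rate $a_{kl}$ to the retarded event on agent $l$, and its lag $m$ increases by $\ell_{kl}$. Fix an even integer $M=A^{-2}+O(1)$. Stop the walker when $m\ge M$, or when a waiting time reaches $h\varepsilon^{-1/8}$. Iterating variation of constants gives
$$0=\Phi_j(t_*)=\mathbb E\,\Phi(\text{end})+\mathbb E\int\mathsf D\Phi\,dt,\tag{25}$$
where the integral is over the waiting intervals.

The second kind of stopping has probability $O_A(\exp(-\varepsilon^{-1/8}/C))$, so it contributes only $o(h/R^2)$. The expected total waiting time is $O(Mh)$. Along the walk, (15) and (16) give $\omega=\omega_*(1+o(1))$, and the phase is $\theta_*-\pi m+o(1)$. We write $\mathcal S_*=\mathcal S(\theta_*-\varphi)$ and estimate the two terms in (25).

*The integral.* By (13) and (22), $\mathbb E\int S\,dt=h\,(Q_j(0)+O(\delta^2))$. Here $Q$ is the corresponding expectation for the walk with constant rates $p_{kl}$. It vanishes for $m\ge M$ and solves
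$$\sum_lp_{kl}\big(Q_k(m)-Q_l(m+\ell_{kl})\big)=S_k(\theta_*-\pi m)\qquad(m<M).$$
Lemma 7, with $L\to\infty$, gives $\nabla Q=O(A)$ at every site.

Sum these equations over $k=1,\dots,4$ and $m_0\le m<M$. Since $p_{kl}=p_{lk}$, the left side telescopes to
$$\sum_{k\ne l}p_{kl}\sum_{m=m_0}^{m_0+\ell_{kl}-1}Q_l(m)=\Lambda Q_j(0)+O(A).$$
By (23), the right side is $\Lambda(\mathcal S_*+O(\delta))$. So (24) and (25) give
$$\mathbb E\,\Phi(\text{end})=\omega_*^2h\,(\mathcal S_*+O(\delta)).\tag{26}$$

*The endpoint.* When $m\ge M$, the walker has gone back $M/2+O(1)$ turns. By (12) and (21), the size and angle at that time are
$$R_e=R-\tfrac\pi2h(\lambda+O(\delta)),\qquad\varphi_e=\varphi-\tfrac\pi2\varepsilon(\Omega+O(\delta)).$$
At the final phase $\theta$, Lemma 6(d) gives
$$\mathcal B(\theta;R_e,\varphi_e)-\mathcal B(\theta;R,\varphi)=\frac{\omega_*^2h}2\Big(\lambda\big(H-\tfrac\varsigma2\big)-\Omega H'+O(\delta)\Big)=\omega_*^2h\Big(\mathcal S_*-\frac{\varsigma\lambda}4+O(\delta)\Big).$$
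Condition (B4) at the endpoint therefore implies
$$\varsigma\,\Phi(\text{end})\le\omega_*^2h\big(\varsigma\mathcal S_*-\lambda/4+O(\delta)\big).$$
Since $\lambda>0$, this contradicts (26) for small $A$. Proposition 8 is proved. ∎

### 6.2. Shooting

For each $\xi^{\rm in}$ in the disc $\|\xi^{\rm in}-\xi^*\|\le2\delta$, join the points $\xi(T_1(2\pi n))$, $n\ge0$, by a polygonal path. By (12), $\xi(t)$ stays within $O(A)$ of this path.

During the first $O(L)$ turns, the path stays within $O(AL)=O(\delta^3)$ of $\xi^{\rm in}$. Afterwards, by (21) and the choice of norm, its distance from $\xi^*$ increases strictly whenever that distance lies in $[\delta,\tfrac72\delta]$.

Suppose that every path reaches the circle of radius $3\delta$ about $\xi^*$. The crossing is transversal, so the first hitting point is a continuous map from the disc to this circle. Paths starting from the boundary of the disc avoid $\xi^*$. So the restriction of this map to the boundary has degree one, which is impossible.

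Hence for some $\xi^{\rm in}$ the path never reaches that circle, and Proposition 8 holds for all time. By (B2), $A/2\le|v_j|\le2A$, and $v_3=-v_1$ by oddness. By (21), $R$ eventually increases by an amount comparable to $A^2R^\alpha$ in each turn, and a turn lasts a time comparable to $R$. Therefore $R^{2-\alpha}\asymp A^2t$ as $t\to\infty$. By (13), $d_x\asymp R$.

Taking the restriction to $t\le R_0$ as initial history and shifting time gives the required solution of (1). ∎
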